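# Functoriality of the local Langlands correspondence for p-adic groups of type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solleveld, refining conjectures of Borel and Adler–Prasad, predicted how an irreducible representation decomposes under pullback along a homomorphism with commutative kernel and cokernel. For all irreducible representations of a group, his theorem covers the inner twists of $GL_n$, $SL_n$ and $PGL_n$. We construct a local Langlands correspondence satisfying his formula for every connected reductive group of type A, inner or outer, over every $p$-adic field. The main step computes the commutators of the self-twisting operators of a representation of a unitary group from its enhanced L-parameter. This determines all multiplicities in the restriction from $U(n)$ to $SU(n)$.

## 1. Introduction

### 1.1 The conjecture

Let $F$ be a finite extension of $\mathbb Q_p$ and $G$ a connected reductive $F$-group. For an L-parameter $\phi$ of $G$, let $\bar\phi$ be its image in $\hat G_{\rm ad}\rtimes W_F$, a parameter of $G_{\rm sc}$. Take the image of $\mathrm{Cent}(\phi,\hat G)$ in $\hat G_{\rm ad}$, and then its preimage in the simply connected cover $\hat G_{\rm sc}$. The component group of this preimage is $\mathcal S_\phi$. It is a normal subgroup of $\mathcal S_{\bar\phi}$.

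Fix a character $\zeta$ of $Z(\hat G_{\rm sc})$ extending the Kottwitz character of $G$. Let $\Phi_e(G)$ be the set of conjugacy classes of pairs $(\phi,\rho)$, where $\rho\in\mathrm{Irr}(\mathcal S_\phi)$ and $Z(\hat G_{\rm sc})$ acts by $\zeta$.

We identify $H^1(W_F,Z(\hat G))$ with the group $\mathfrak X(G)$ of characters of $G(F)$ trivial on the image of $G_{\rm sc}(F)$. For $s\in\mathcal S_{\bar\phi}$, the $Z(\hat G_{\rm sc})$-valued cocycle $w\mapsto s\bar\phi(w)s^{-1}\bar\phi(w)^{-1}$ defines $\alpha_s\in\mathfrak X(G_{\rm ad})$. For $g\in G_{\rm ad}(F)$, write $\alpha(g)$ for the character $s\mapsto\alpha_s(g)$. Our convention is $[a,b]=aba^{-1}b^{-1}$.

Let $\eta:G'\to G$ have commutative kernel and cokernel. Identify the two adjoint groups so that $\eta$ induces $\mathrm{Ad}(g)$ with $g\in G_{\rm ad}(F)$, which is always possible. Put $\phi'={}^L\eta\circ\phi$. Solleveld's conjecture [So1] is
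$$\eta^*\pi(\phi,\rho)\cong\bigoplus_{\rho'\in\mathrm{Irr}(\mathcal S_{\phi'})}\mathrm{Hom}_{\mathcal S_\phi}\big(\rho,\rho'\otimes\alpha(g)\big)\otimes\pi(\phi',\rho').\tag{1}$$
It refines [Bo, §10.3] and [AP, Conjecture 1].

### 1.2 Previous results

Solleveld [So1] proved (1) for principal series of split groups, for unipotent representations of groups split over an unramified extension, and for inner twists of $GL_n,SL_n,PGL_n$. The last case rests on Gelbart–Knapp [GK] and Hiraga–Saito [HS]. He later treated unipotent representations of ramified groups [So2] and principal series of quasi-split groups [So3].

Xu [Xu] treated quasi-split symplectic and even orthogonal groups inside their similitude groups. Bourgeois–Mezo [BM] proved functoriality results for Kaletha's supercuspidal packets, for tame groups with $p$ not dividing the order of the Weyl group. Abe–Ohara [AO] proved a related comparison of cocycles for unramified twists of non-singular supercuspidals.

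To my knowledge, the case $SU(n)\to U(n)$ was open for general representations. Adler–Prasad [AP, §6] showed that this restriction is multiplicity free if $p\nmid n$, or if $F=\mathbb Q_p$ with $p$ odd. They showed the same for $SU(n)\to GU(n)$ when $n$ is odd and prime to $p$, and they gave examples of multiplicity two with $n$ even.

### 1.3 New results

**Theorem 1.** *Let $G_{\rm ad}$ be an adjoint $F$-group whose absolutely simple factors all have type A. There are bijections $\Phi_e(G)\to\mathrm{Irr}\,G(F)$, one for each connected reductive $G$ whose adjoint group is identified with $G_{\rm ad}$, with the following properties.*

1. *Formula (1) holds for all $(\phi,\rho)$, simultaneously for all homomorphisms between these groups that induce an inner automorphism of $G_{\rm ad}$.*
2. *The bijections commute with twisting by $\mathfrak X(G)$. They match discrete parameters with essentially square-integrable representations, and bounded parameters with tempered representations.*
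3. *If $G_{\rm ad}$ is the adjoint group of a given $GL_m(D)$ or $U(V)$, the bijection for that group can be taken to be the known correspondence.*

There is no restriction on $p$, the ramification, the centre, the inner form or the representation. The proof also gives the following statement about the existing correspondence for unitary groups.

**Theorem 2.** *Let $V$ be a hermitian space of dimension $n$ and $\pi=\pi(\phi,\rho)$ an irreducible representation of $U(V)(F)$. Let $X(\pi)\subset\mathfrak X(U(V))$ be its stabilizer. For $\chi\in X(\pi)$ choose $s_\chi\in SL_n(\mathbb C)$ conjugating $\phi$ to its twist by $\chi$. Let $R$ be the radical of the pairing $\rho([s_\chi,s_{\chi'}])\in\{\pm1\}$ on $X(\pi)$.*

*Then $\pi|_{SU(V)(F)}$ has $|R|$ distinct irreducible constituents, each of multiplicity $|X(\pi)/R|^{1/2}$. It is multiplicity free if $n$ is odd or $p$ is odd. Restriction from $GU(V)$ to $SU(V)$ is multiplicity free if $n$ is odd, and has multiplicity at most two if $p$ is odd.*

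**Scope.** As for $SL_m(D)$ in [HS, So1], the bijections of Theorem 1 depend on choices. Enhancements are determined up to characters $\alpha(g)$, and the parameter for an even unitary similitude group is determined up to one quadratic twist. We do not prove endoscopic character identities for the new groups. Nor do we prove that a single normalization is also equivariant under outer automorphisms. Theorem 2 is independent of all choices.

We use the classification for unitary groups [Mok, KMSW]; the results on which it was conditional are supplied by [AGIKMS] and [HD]. Constructing packets by restriction and studying multiplicities globally are ideas from [LL, GK, HS]. Here a product formula makes the error in the commutator formula multiplicative in $\rho$. The local Gan–Gross–Prasad theorem then isolates one orbit of constituents of $\phi$, and that orbit is compared with $GL_m(D)$ at a split place.

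## 2. The commutator formula

### 2.1 Unitary groups

Let $E/F$ be quadratic, with quadratic character $\omega$. Put $L_E=W_E\times SL_2(\mathbb C)$, and let $S_b$ be the $b$-dimensional irreducible representation of $SL_2(\mathbb C)$.

Put $U=U(V)(F)$ and $\tilde U=GU(V)(F)$. Let $Z=E^\times$ be the centre of $\tilde U$ and $\lambda$ the similitude character. Set $e(g)=0$ if $\lambda(g)$ is a norm, equivalently if $g\in ZU$. Set $e(g)=1$ otherwise; this occurs exactly when $n$ is even. We identify $\mathfrak X(U(V))$ with the characters of $E^\times/F^\times$.

A parameter of $U(V)$ is an $n$-dimensional representation $\phi$ of $L_E$ that is conjugate-dual of sign $(-1)^{n-1}$ [GGP, §8]. We write $\tau^*$ for the conjugate dual of $\tau$.

The centralizer $C_\phi$ has one orthogonal factor for each irreducible constituent $\tau$ that is conjugate-dual of this sign. Its other factors are connected. A character $\rho$ of $\pi_0(C_\phi)$ is therefore a family of signs $\rho(\tau)$. The character $d=\det|_{C_\phi}$ has $d(\tau)=(-1)^{\dim\tau}$. The parameter is discrete when it is a sum of distinct conjugate-dual irreducibles.

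The representations $\pi(\phi,\rho)$ exhaust the irreducible representations for the two hermitian spaces of dimension $n$, and $\rho(-1)$ determines the space. We use the following standard properties [Mok; KMSW; GI, §2.5; Ka].

* **(L1)** $\pi(\phi\chi,\rho)=\pi(\phi,\rho)\otimes\chi$, and the central character is given by $\det\phi$.
* **(L2)** $\pi(\phi,\rho d)$ is the transport of $\pi(\phi,\rho)$ along a similitude with non-norm factor (between the two spaces, if $n$ is odd). A change of Whittaker datum at most replaces $\rho$ by $\rho d$.
* **(L3)** If $\phi$ is tempered, $\pi(\phi,1)$ is generic.
* **(L4)** Let $\phi=\phi_0\oplus\theta\oplus\theta^*$, and let $\sigma\in\mathrm{Irr}\,GL_r(E)$ have parameter $\theta$. If $\phi$ is tempered, $\sigma\rtimes\pi(\phi_0,\rho_0)$ is the multiplicity-free sum of the $\pi(\phi,\rho)$ with $\rho$ extending $\rho_0$. If $\phi_0$ is tempered and $\theta$ has positive exponents, its unique irreducible quotient is $\pi(\phi,\rho_0)$.

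For a self-twist $\chi$ of an irreducible $\pi$, let $I_\chi$ be an operator with $I_\chi\pi(x)I_\chi^{-1}=\chi(x)\pi(x)$. We also use [HS, Theorem 12.4], normalized as in [So1, §8.2]:

* **(H)** If $\pi\in\mathrm{Irr}\,GL_m(D)$ has parameter $\phi$, then $[I_{\alpha_s},I_{\alpha_{s'}}]=\zeta([s,s'])$ for $s,s'\in\mathcal S_{\bar\phi}$. Here $[s,s']$ lies in $\mathcal S_\phi$, which is a quotient of $\mu_n$. In particular, the operators commute when $D=F$.

### 2.2 The dual side

Let $\bar C_\phi$ be the group of $s\in GL_n(\mathbb C)$ with $s\phi s^{-1}=z_s\phi$ for a scalar cocycle $z_s$ of $W_F$. Let $\chi_s$ be the character given by $z_s$. If the form on $\phi$ is defined using $\gamma\in W_F\setminus W_E$, then $z_s(\gamma)=1$ exactly when $s$ is an isometry.

Extend $\alpha$ to $\bar C_\phi$, trivially on scalars. Then $\alpha_s$ is a character of $\tilde U/Z$ whose restriction to $U$ is $\chi_s$. The dual group of $GU(V)$ is $GL_n(\mathbb C)\times\mathbb C^\times$, and there $\alpha_s$ is represented by
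$$w\mapsto(z_s(w),1)\quad(w\in W_E),\qquad w\mapsto(z_s(w),\det s^{-1})\quad(w\notin W_E).\tag{2}$$
Hence $\alpha_t(g)=d(t)^{e(g)}$ for $t\in C_\phi$. Also, for compatible decompositions of $V$ and $\phi$ into two even-dimensional parts,
$$\alpha_{(s_0,s_1)}(g_0,g_1)=\alpha_{s_0}(g_0)\,\alpha_{s_1}(g_1).\tag{3}$$

### 2.3 Statement

For $g\in\tilde U$, say that $(\chi,g)$ *fixes* $\pi=\pi(\phi,\rho)$ if there is an invertible operator $A$ with
$$A\pi(x)A^{-1}=\chi(x)\pi(gxg^{-1})\qquad(x\in U).$$
By (L1) and (L2), this is equivalent to
$$\phi\chi\cong\phi\quad\text{and}\quad\rho(\tau\chi)=\rho(\tau)d(\tau)^{e(g)}\ \text{ for all }\tau.\tag{4}$$
If also $\chi'\in X(\pi)$, then $c_\pi(\chi,g;\chi')=[A,I_{\chi'}]$ is a scalar.

**Theorem 3.** *If $s,s'\in\bar C_\phi$ satisfy $\chi_s=\chi$ and $\chi_{s'}=\chi'$, then*
$$c_\pi(\chi,g;\chi')=\rho([s,s'])\,\alpha_{s'}(g)^{-1}.$$

The right side does not depend on $s,s'$. Replacing $s'$ by $s't$, with $t\in C_\phi$, multiplies each factor by $d(t)^{e(g)}$. Replacing $s$ by $st$ changes nothing, since $s'$ fixes $\rho$.

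Let $\delta$ be the left side divided by the right side. We must prove $\delta=1$. Three remarks will be used throughout.

* Both sides are multiplicative in $(\chi,g)$ and in $\chi'$. Since $\chi'^n=1$, they are roots of unity.
* For $\chi=1$ and $g=zu\in ZU$, both sides equal $\chi'(u)^{-1}$. So $\delta$ depends on $g$ only through $e(g)$.
* By (L2), $\delta$ is unchanged on replacing $\rho$ by $\rho d$. In particular, it is independent of the Whittaker datum.

We write $X=\langle\chi,\chi'\rangle$.

## 3. Reduction to discrete parameters

**Lemma 4.** *Let $\phi$ be tempered and $\rho=1$. Then $\delta=1$ if $e(g)=0$, or if $\phi$ has no conjugate-dual irreducible constituent.*

*Proof.* The operators $I_\chi$ commute with unipotent subgroups, so they act on the line of Whittaker functionals. Their scalar commutators are therefore trivial. This proves the first case.

In the second case $C_\phi$ is connected. So $(\chi,1)$ and $(1,g)$ both fix $\pi$, and we may take $\chi=1$. Extend $\pi$ to a representation $\tilde\pi$ of $\tilde U$. The character $\tilde\chi'(h)=[I_{\chi'},\tilde\pi(h)]$ extends $\chi'$ and fixes $\tilde\pi$, and $c_\pi=\tilde\chi'(g)^{-1}$.

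The representation $\tilde\pi$ is induced from an essentially square-integrable representation $\tilde\sigma$ of a Levi subgroup $\prod GL_{n_i}(E)\times F^\times$. By uniqueness of this datum, $\tilde\sigma\tilde\chi'$ is Weyl-conjugate to $\tilde\sigma$. The correspondence for this Levi subgroup commutes with twists and with the Weyl action. Thus the parameter of $\tilde\sigma$, which lifts $\phi$, is conjugate to its twist by $\tilde\chi'$. This says that $\tilde\chi'=\alpha_{s'}$ for some admissible choice of $s'$. ∎

**Lemma 5.** *It suffices to prove Theorem 3 for discrete $\phi$, with the same value of $e(g)$. Moreover, $\delta=1$ whenever $\rho=1$ and $e(g)=0$.*

*Proof.* If $e(g)=0$, take $g=1$; the terms involving $\alpha$ are then absent.

Suppose $\phi=\phi_0\oplus\phi_1$ with both summands $X$-invariant and $\phi_1=\theta\oplus\theta^*$. Write $V=V_0\oplus V_1$ with $V_1$ split. Take $g=(g_0,g_1)$, where $g_1$ acts by $\lambda(g)$ and $1$ on two complementary Lagrangians. Take $s,s'$ block diagonal. Let $\rho_0$ be the restriction of $\rho$. By (4), both $(\chi,g_0)$ and $\chi'$ fix $\pi_0=\pi(\phi_0,\rho_0)$. If $V_0=0$, omit the terms indexed by $0$.

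Let $\Sigma$ be a representation of a Levi subgroup $M$. Suppose $h\in\tilde U$ normalizes $M$ and $a\Sigma(m)a^{-1}=\chi(m)\Sigma(hmh^{-1})$. Then
$$(a_*f)(x)=\chi(x)^{-1}a\,f(h^{-1}xh)$$
defines a map $\mathrm{Ind}_P\Sigma\to\mathrm{Ind}_{hPh^{-1}}\Sigma$ satisfying the same relation on $U$. The assignment $a\mapsto a_*$ is multiplicative.

*(i) Suppose that $\theta$ is $X$-invariant and that (L4) applies.* By (H), the twisting operators of $\sigma$ commute. We obtain operators on $\sigma\rtimes\pi_0$ with commutator $c_{\pi_0}$. They act on the multiplicity-one summand, or unique irreducible quotient, $\pi$. Hence $c_\pi=c_{\pi_0}$.

Choose $s_1,s_1'$ in the dual Siegel Levi subgroup. Their commutator lies in the connected centralizer of $\theta$, so $\rho([s,s'])=\rho_0([s_0,s_0'])$. The character $\alpha_{s_1'}$ fixes a parameter of the Siegel Levi subgroup of $GU(V_1)$. It is therefore trivial on the centre of that subgroup, which contains $g_1$. By (3), $\delta_\pi=\delta_{\pi_0}$.

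Taking for $\theta$ the part of $\phi$ with positive exponents reduces us to tempered $\phi$. With Lemma 4, this proves the second assertion. Next, remove pairs $O\oplus O^*$ for as long as possible, where $O$ is the sum over an $X$-orbit of irreducibles. This reduces us to $\phi$ tempered and multiplicity free.

*(ii) For such $\phi$, let $\phi_0$ be the sum of the conjugate-dual constituents.* It is discrete. The constituents of $\theta$ define a discrete series $\sigma$ of $M_1=\prod GL_{n_i}(E)\subset U(V_1)(F)$ with trivial Weyl stabilizer. Both $\pi=\sigma\rtimes\pi_0$ and $\pi_1=\sigma\rtimes1$ are irreducible. We claim that $c_\pi=c_{\pi_0}c_{\pi_1}$.

Choose $y,y'\in U(V_1)(F)$ normalizing $M_1$ so that $(\chi,y)$ and $(\chi',y')$ fix $\sigma$, with operators $a_1,a_1'$. Put $h=yg$. Since $\sigma$ has trivial Weyl stabilizer, $[h,y']\in M_1$ and $[a_1,a_1']=\kappa\,\sigma([h,y'])$ for a scalar $\kappa$.

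At the regular discrete series $\sigma\otimes\pi_0$, the standard intertwining operators are holomorphic, invertible, and transitive up to positive scalars [Wa, §§IV.2–3, V.2]. Tensor $a_1,a_1'$ with the operators for $\pi_0$, apply $a\mapsto a_*$, and compose with these intertwining operators. This gives operators $T,T'$ on $\pi$ with
$$[T,T']\in\mathbb R_{>0}\cdot\kappa\,c_{\pi_0}\,\pi([h,y']).$$
We may take $A=\pi(y)^{-1}T$ and $I_{\chi'}=\pi(y')^{-1}T'$. Direct multiplication gives
$$[T,T']=\chi(y')\chi'(y)^{-1}c_\pi\,\pi([h,y']).$$
So, up to a positive scalar, $c_\pi/c_{\pi_0}$ equals $\kappa\chi'(y)\chi(y')^{-1}$. The same computation applies with $V_0=0$. The claim follows, since all the $c$'s are roots of unity.

As $C_{\phi_1}$ is connected, (3) and Lemma 4 give $\delta_\pi=\delta_{\pi_0}\delta_{\pi_1}=\delta_{\pi_0}$. ∎

## 4. Global tools

Dots denote global objects. Let $\dot E/\dot F$ be a quadratic extension of number fields. A *discrete global parameter* is a sum $\dot\phi=\boxplus_{i=1}^k\dot\tau_i$ of distinct conjugate-self-dual cuspidal representations of sign $(-1)^{n-1}$ and total degree $n$. Put $S_{\dot\phi}=\{\pm1\}^k$.

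Localization preserves the sign [Mok, Theorem 2.4.10]. The localizations are generic parameters, whose standard modules are irreducible [GI, §9]. The local packets below are therefore L-packets.

### 4.1 Multiplicities

**Lemma 6.** *Let $\dot G$ be an extended pure inner twist of $U_n$ in the sense of [KMSW]. A member of the packet of $\dot\phi$, with local characters $\rho_v$, occurs in the discrete spectrum of $\dot G$ exactly once if $\prod_v\rho_v$ is trivial on $S_{\dot\phi}$.*

*Proof.* For groups attached to hermitian spaces this is the proved case of [KMSW, Theorem 1.7.1]. We need another twist only once, for $p=2$. For a discrete parameter the argument does not need the local intertwining relation, and runs as follows.

Put $\bar S=S_{\dot\phi}/\{\pm1\}$. For every extended pure inner twist, the stabilized trace formula decomposes according to parameters [KMSW, §3.3]. Mok's stable multiplicity formula [Mok, Theorem 5.1.2] gives
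$$I_{{\rm disc},\dot\phi}(f)=|\bar S|^{-1}\sum_{x\in\bar S}f^x(\dot\phi).$$
Here $f^x(\dot\phi)$ is the stable character on the endoscopic group attached to $x$, evaluated on the transfer of $f$.

No proper Levi subgroup contributes to the left side. Indeed, by global Jacquet–Langlands [Ba] and weak base change [KMSW, §3.3], a discrete representation of a proper Levi subgroup has the Hecke eigenvalues of an isobaric sum $\Sigma\boxplus\Sigma^*\boxplus\Sigma'$ with $\Sigma\ne0$. By the Jacquet–Shalika theorem this is not $\dot\phi$. So the left side is the trace on the $\dot\phi$-part of the discrete spectrum.

The adelic transfer factor is the product of the normalized local factors [KT, §4]. The local character identities for generic parameters hold for all local unitary groups and all $GL_m(D)$ [KMSW, §1.6]. The product of the Kottwitz signs is $1$. Hence
$$f^x(\dot\phi)=\sum_\Pi\Big(\prod_v\rho_v(x)\Big)\mathrm{tr}\,\Pi(f).$$
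Sum over $x$ and use linear independence of characters. ∎

### 4.2 The product formula

Suppose that $\dot F$ is totally imaginary. Let $\dot\phi$ be invariant under finite-order Hecke characters $\dot\chi,\dot\chi'$ of $\dot E$ that are trivial on $\mathbb A_{\dot F}^\times$. Suppose we are given:

* a finite set $T$ of non-split places, with characters $\rho_v$ whose product is trivial on $S_{\dot\phi}$;
* a subset $T'\subset T$ which is empty or, if $n$ is even, may have two elements.

Assume that $\dot\chi'_v$ fixes each $\rho_v$. Assume that $\dot\chi_v$ sends $\rho_v$ to $\rho_vd$ for $v\in T'$, and fixes it for $v\in T\setminus T'$. Choose $s_v,s_v'$ as in Theorem 3. If $T'\neq\emptyset$, assume that some lift $\dot\alpha\in H^1(W_{\dot F},\mu_n)$ of $\dot\chi'$ localizes to $\alpha_{s_v'}$ at both places of $T'$. Here $\mu_n$ is the centre of $SL_n(\mathbb C)$, with its unitary Galois action.

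**Lemma 7.** *Form $\delta_v$ with $e=1$ for $v\in T'$ and $e=0$ otherwise. Then*
$$\prod_{v\in T}\delta_v\,\rho_v([s_v,s_v'])=1.$$

*Proof.* Put $\rho_v=1$ outside $T$. Since $\prod\rho_v(-1)=1$, the local hermitian spaces come from a global space $\dot V$. By Lemma 6, $\Pi=\bigotimes\pi(\dot\phi_v,\rho_v)$ occurs once in the discrete spectrum.

If $T'=\emptyset$, put $\dot g=1$. Otherwise choose $\dot g\in GU(\dot V)(\dot F)$ whose similitude factor is a local non-norm exactly at $T'$. It exists by class field theory and Landherr's theorem, because $n$ is even.

The operators
$$f\mapsto\dot\chi'^{-1}f,\qquad f\mapsto\big(x\mapsto\dot\chi(x)^{-1}f(\dot g^{-1}x\dot g)\big)$$
on automorphic forms commute. By (4) and multiplicity one, they preserve the space of $\Pi$. There they are tensor products of local operators $I_{\dot\chi'_v}$ and $A_v$. Thus $\prod_vc_{\Pi_v}=1$.

For $v\notin T$ we have $c_{\Pi_v}=\dot\alpha_v(\dot g)^{-1}$. This follows from Lemma 5 at non-split places and from (H) at finite split places. At complex places the characters are trivial. For $v\in T$, by definition,
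$$c_{\Pi_v}=\delta_v\,\rho_v([s_v,s_v'])\,\dot\alpha_v(\dot g)^{-1}.$$
Here we use that all lifts of $\dot\chi'_v$ agree on $ZU$. Finally $\prod_v\dot\alpha_v(\dot g)=1$, since $\dot\alpha$ defines an automorphic character. ∎

### 4.3 Globalization with prescribed self-twists

**Lemma 8.** *Let $\dot K/\dot K_0$ be a quadratic extension of number fields. At finitely many finite non-split places, prescribe irreducible conjugate-dual parameters $\xi_v$ of the same dimension $b$ and the same sign. Then some conjugate-self-dual cuspidal representation of $GL_b(\mathbb A_{\dot K})$ has these localizations.*

*Proof.* After twisting by a Hecke character, the sign is $(-1)^{b-1}$. Take discrete series of the quasi-split $U_b$ with parameters $\xi_v$. The centre is compact at these places, so their central characters extend to an automorphic character. Choose a supercuspidal representation with compatible central character at one split place.

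By the globalization of discrete series [Cl, Theorem 1B], these are local components of a cuspidal representation of $U_b$. Its parameter [Mok] is cuspidal because of the supercuspidal component. ∎

**Lemma 9.** *Let $\phi=\bigoplus\tau$ be discrete and $X$-invariant, and let $F'/F$ be a tower of quadratic extensions. There exist $\dot E/\dot F$ with $\dot F$ totally imaginary, a group $\dot X\cong X$ of Hecke characters trivial on $\mathbb A_{\dot F}^\times$, an $\dot X$-invariant discrete parameter $\dot\phi=\boxplus\dot\tau$, and places $u_1,u_2,u_3,w$, such that:*

* *at each $u_i$, the fields, characters and representations $\dot\tau$ localize to the given ones;*
* *at $w$, they localize to their base change to $F'$.*

*If $n$ is even, a given lift of $\chi'$ to $H^1(W_F,\mu_n)$ can be globalized in the same sense.*

*Proof.* We first arrange a single place $u$.

*Fields.* Let $N/E$ be the abelian extension cut out by $X$. The characters in $X$ are trivial on $F^\times$. Hence $N/F$ is Galois, and every element of $\mathrm{Gal}(N/F)\setminus\mathrm{Gal}(N/E)$ is an involution inverting $\mathrm{Gal}(N/E)$. By Krasner's lemma there is a Galois extension $\dot N/\dot F$ with $\dot F_u=F$ and $\dot N\otimes_{\dot F}F=N$. It has the same Galois group. This globalizes $X$ and all intermediate fields.

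*Clifford theory.* Fix a constituent $\tau$, with stabilizer $Y\subset X$. Let $\tau_1$ be an isotypic component of $\tau|_{L_N}$, with stabilizer $L_K$. Then
$$\tau=\mathrm{Ind}_K^E\tau_1,\qquad\tau_1=H\otimes\xi,$$
where $H$ is an irreducible projective representation of $\mathrm{Gal}(N/K)$ and $\xi|_{L_N}$ is irreducible. By Tate's lifting theorem, $H$ lifts to an Artin representation $\dot H$ over $\dot K$. Taking $H=\dot H_u$ makes both factors ordinary representations of $L_K$.

For $y\in Y$, an isomorphism $\tau\cong\tau y$ commutes with $L_N$. It therefore acts on $\tau_1$ through $\mathrm{End}_{L_N}(\tau_1)=\mathrm{End}(H)$. The same matrix gives $\dot H\cong\dot H\dot y$.

*Conjugate duality.* Since $\tau$ is conjugate-dual, $\tau_1^*\cong\tau_1$, where $*$ now refers to a suitable involution $\gamma\notin\mathrm{Gal}(N/E)$. This isomorphism respects $\mathrm{End}_{L_N}$. Hence there is a Hecke character $\dot\nu$, with localization $\nu$, such that
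$$\dot H^*\cong\dot H\dot\nu,\qquad\xi^*\cong\xi\nu^{-1}.$$
Applying $*$ twice shows that $\dot\nu\dot\nu^*$ is a self-twist of $\dot H$. It is thus a character of $\mathrm{Gal}(N/K)$. It is also a self-twist of $\xi$, so it is trivial, because $\xi|_{L_N}$ is irreducible.

Thus $\dot\nu$ is $\gamma$-invariant. It factors through the norm, so $\dot\nu=\kappa\kappa^\gamma$ for a Hecke character $\kappa$. Replace $\dot H$ by $\dot H\kappa$ and $\xi$ by $\xi\kappa_u^{-1}$. Both are now conjugate-dual. Lemma 8 globalizes $\xi$ to $\dot\xi$.

*Automorphy.* An irreducible projective representation of an abelian group is monomial. So $\dot H=\mathrm{Ind}_{\dot L}^{\dot K}\dot\mu$ for a character $\dot\mu$ and a field $\dot K\subset\dot L\subset\dot N$. Using abelian base change and automorphic induction [AC, He], put
$$\dot\tau=\mathrm{AI}_{\dot L/\dot E}\big(\mathrm{BC}_{\dot L/\dot K}(\dot\xi)\otimes\dot\mu\big).$$
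Its local parameters are those of $\mathrm{Ind}(\dot H\otimes\dot\xi)$. Since $\dot\tau_u=\tau$ is irreducible, $\dot\tau$ is cuspidal. By strong multiplicity one it is $\dot Y$-invariant and conjugate-self-dual, and its sign is that of $\tau$. Globalize the rest of the orbit by twisting, and treat each orbit in this way.

*The lift.* Since $\dot\chi'^n=1$, it lifts to $H^1(W_{\dot F},\mu_n)$. For $n$ even its two lifts differ by $\dot\omega\circ\lambda$. They localize to the two local lifts.

*More places.* Make successive quadratic base changes. First split $u$ into four places. Then realize the tower $F'/F$ at one of them, splitting the others. Finally make the field totally imaginary, splitting all four. Weak approximation provides these extensions. Each $\dot\tau$ stays cuspidal, because its localization at $u_1$ stays irreducible. ∎

## 5. Proof of Theorem 3 when $e(g)=0$

Take $g=1$ and $\phi$ discrete. Fix $\chi,\chi'$ and write $\delta(\phi,\rho)$ for $X$-invariant $\rho$. If $\phi$ has the opposite sign, define $\delta(\phi,\rho)$ after twisting $\phi$ by a conjugate-symplectic character. By (L1), the choice of that character is immaterial.

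### Step 1. $\delta(\phi,\cdot)$ is a character

Apply Lemmas 9 and 7 with the characters $\rho,\rho',\rho\rho'$ at $u_1,u_2,u_3$, using the same $s,s'$ at all three places. This gives
$$\delta(\phi,\rho)\,\delta(\phi,\rho')\,\delta(\phi,\rho\rho')=1.$$
Since $\delta(\phi,1)=1$, the function $\delta(\phi,\cdot)$ is a homomorphism to $\{\pm1\}$.

As a function of $(\chi,\chi')$, $\delta$ is therefore an alternating pairing on $X/X^2$. If $n$ is odd, $X$ has odd order. If $p$ is odd, the $2$-part of $X$ is cyclic, because $E^\times/F^\times$ is the product of a finite cyclic group and a pro-$p$ group. In both cases $\delta=1$. The remaining steps are needed only for $p=2$.

### Step 2. A single orbit

For an $X$-orbit $O$ of constituents, let $\rho_O$ be $-1$ on $O$ and $1$ elsewhere. Suppose that $\phi=\tau_1\oplus\dots\oplus\tau_m$ is a single orbit. We show that $\delta(\phi,\rho_O)=1$.

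Apply Lemma 9 with $F'=E$. Then $w$ splits in $\dot E$, and $\dot\phi_w$ is $\phi$, viewed as a parameter of $GL_n(E)$. Take the extended pure inner twist with Kottwitz invariant $m\in\mathbb Z$ at $w$, $m\bmod2$ at $u_1$, and $0$ elsewhere. It exists because the sum is even [KMSW, §0.3].

At $w$ the group is $GL_m(D)$, with $D$ of index $n/m$ over $E$. The centralizer of $\dot\phi_w$ is $(\mathbb C^\times)^m$. The unique member $\Pi_w$ of its packet has character $(z_i)\mapsto\prod z_i$. This restricts to $\rho_O$ on $S_{\dot\phi}$.

Put $\Pi_{u_1}=\pi(\phi,\rho_O)$ and take trivial characters elsewhere. By Lemma 6, $\Pi$ has multiplicity one. The proof of Lemma 7, with $\dot g=1$, gives $c_{\Pi_{u_1}}c_{\Pi_w}=1$.

The commutator $[s,s']=(z_i)$ lies in $C_\phi=\{\pm1\}^m$. By (H), $c_{\Pi_w}=\prod z_i=\rho_O([s,s'])$. Hence $\delta(\phi,\rho_O)=1$.

### Step 3. A Gan–Gross–Prasad relation

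Let $\epsilon(\cdot)$ be the root number at $1/2$ for a nontrivial additive character of $E$ trivial on $F$. Let $\phi,\psi$ be discrete and $X$-invariant, of opposite signs. Define
$$\rho^\psi(\tau)=\epsilon(\tau\otimes\psi)\quad(\tau\subset\phi),\qquad\rho^\phi(\tau')=\epsilon(\phi\otimes\tau')\quad(\tau'\subset\psi).$$
These characters are $X$-invariant. We claim that
$$\delta(\phi,\rho^\psi)\,\delta(\psi,\rho^\phi)=1.\tag{5}$$

We use the local Gan–Gross–Prasad theorem [GGP, §§14–19; BP; GI]. It says that $\pi(\phi,\rho^\psi)\boxtimes\pi(\psi,\rho^\phi)$ has a one-dimensional space of Bessel functionals if the dimensions have different parity, and of Fourier–Jacobi functionals otherwise. Normalizations may twist the parameters by characters or multiply the enhancements by $d$. Neither affects $\delta$.

The character $\chi\boxtimes\chi^{-1}$ is trivial on the subgroup defining these functionals. So $I_\chi\otimes I_{\chi^{-1}}$ acts on this line, as does the corresponding operator for $\chi'$. The product of the two scalar commutators is therefore $1$.

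On the dual side, $M=\phi\otimes\psi$ is conjugate-symplectic. There is a character $\epsilon_M$ of its centralizer $C_M$ whose value at an involution is the root number of the $(-1)$-eigenspace [GGP, Theorem 6.1]. Its restriction to $C_\phi\times C_\psi$ is $\rho^\psi\boxtimes\rho^\phi$.

Choose isometries $s,s'$ twisting $\phi$ by $\chi,\chi'$, and isometries $t,t'$ twisting $\psi$ by their inverses. Then $s\otimes t$ and $s'\otimes t'$ lie in $C_M$, so $\epsilon_M$ kills their commutator. That is,
$$\rho^\psi([s,s'])\,\rho^\phi([t,t'])=1.$$
Inverting both characters does not change a commutator pairing, so (5) follows.

### Step 4. The general case

Let $r,r'$ be irreducible conjugate-dual representations of $W_E$ such that $r'\otimes S_i$ and $r^\vee\otimes S_j$ have opposite signs. Then
$$\epsilon(r'\otimes S_i\otimes r^\vee\otimes S_j)=\epsilon(r'\otimes r^\vee)^{ij}\cdot\begin{cases}(-1)^{\min(i,j)}&r'\cong r,\\1&\text{otherwise,}\end{cases}\tag{6}$$
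and $\epsilon(r'\otimes r^\vee)=\pm1$.

To see this, put $P=r'\otimes r^\vee$. Use the Clebsch–Gordan rule and
$$\epsilon(P\otimes S_k)=\epsilon(P)^k\det(-\mathrm{Frob}\mid P^{I_E})^{k-1}.$$
The eigenvalues of Frobenius are stable under inversion. So the determinant is $-1$ raised to the multiplicity of the trivial representation in $P$. If $r'\cong r$, then $i+j$ is odd, and all $\min(i,j)$ values of $k$ are even. This proves (6).

By Step 1 it suffices to show that $\delta(\phi,\rho_O)=1$ for each orbit $O$, say that of $r\otimes S_b$. Let $P_j$ and $Q_j$ be the sums over the orbits of $r\otimes S_j$ and $r^\vee\otimes S_j$, with $Q_0=0$. Put
$$\psi=Q_{b-1}\oplus Q_{b+1}.$$
For $i\equiv b\pmod2$, the number $\min(i,b-1)+\min(i,b+1)$ is odd exactly when $i=b$. So (6) gives $\rho^\psi=\rho_O$. By (5), it remains to show that $\delta(\psi,\cdot)$ is trivial.

If $b=1$, this is Step 2. Let $b>1$. Apply (5) to the pair $(P_i,\psi)$ with $i\equiv b\pmod 2$. Since $P_i$ is a single orbit, Step 2 shows that $\delta(\psi,\cdot)$ is trivial on the character with values
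$$\big((-1)^{\min(i,b-1)},\,(-1)^{\min(i,b+1)}\big)$$
on the two orbits of $\psi$. For $i=b$ the two signs differ. For $i=1$ if $b$ is odd, or $i=b+2$ if $b$ is even, both are $-1$. These two characters generate all $X$-invariant characters. This proves Theorem 3 for $e(g)=0$. ∎

## 6. Proof of Theorem 3 when $e(g)=1$

Now $n$ is even, and again $\phi$ is discrete. Since $e(g^2)=0$, §5 gives $\delta^2=1$. Replacing $(\chi,g)$ and $\chi'$ by odd powers, we may assume that $X$ is a $2$-group. Let $N/E$ be the extension cut out by $X$.

### Case 1: $\phi$ has a constituent of odd dimension

Here $d\ne1$. Each $x\in X$ sends $\rho$ to $\rho$ or $\rho d$. This defines a character of $X$, that is, an element $a\in\mathrm{Gal}(N/E)$ with $\chi(a)=-1$ and $\chi'(a)=1$.

Choose $\gamma\in\mathrm{Gal}(N/F)\setminus\mathrm{Gal}(N/E)$ and let $F'$ be the fixed field of $\langle a,\gamma\rangle$. It is a tower of quadratic extensions of $F$ and does not contain $E$. Over $EF'$, the character $\chi'$ is trivial and $\chi$ is nontrivial quadratic.

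Let $\phi'$ be the restriction of $\phi$ to $L_{EF'}$. Taking determinants shows that $\chi$ fixes no odd-dimensional constituent of $\phi'$. So there is a character $\rho'$ of $\pi_0(C_{\phi'})$ that $\chi$ sends to $\rho'd$. The character $\rho''=\rho\cdot\rho'|_{C_\phi}$ is $X$-invariant.

Apply Lemma 9, globalizing $\alpha_{s'}$ as well. Apply Lemma 7 with $\rho,\rho',\rho''$ at $u_1,w,u_2$ and with $T'=\{u_1,w\}$. Use the same $s,s'$ at all three places. The factors $\rho_v([s,s'])$ cancel, and we get
$$\delta_{u_1}\delta_w\delta_{u_2}=1.$$
Here $\delta_{u_2}=1$ by §5, and $\delta_w=1$ because $\chi'$ is trivial at $w$. Hence $\delta=1$.

### Case 2: all constituents have even dimension

Here $d=1$, so $(\chi,1)$ and $(1,g)$ both fix $\pi$. By §5 we may take $\chi=1$. Then $X=\langle\chi'\rangle$ is cyclic, and we may assume that it is nontrivial.

The sum over each orbit $O$ is $\mathrm{Ind}_N^E\xi_O$, with $\xi_O$ irreducible and conjugate-dual for some involution $\gamma_O$. Put $b_O=\dim\xi_O$. We construct a second parameter to which Lemma 4 applies.

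The quadratic character $x_0\in X$ is Galois-invariant, so it factors through the norm. Thus there is a unitary character $\mu$ of $E^\times$ with $\mu^*=\mu x_0$. Its restriction to $W_N$ is conjugate-dual for $\gamma_O$. Multiplying $\mu$ by a conjugate-symplectic character reverses the sign of that restriction. So we can choose such a character $\mu_O$ for which
$$\xi_O'=\mu_O|_{W_N}\otimes S_{b_O}$$
has the sign of $\xi_O$. The tempered parameter
$$\phi'=\bigoplus_O\mathrm{Ind}_N^E\xi_O'=\bigoplus_O\bigoplus_{x\in X}\mu_Ox\otimes S_{b_O}$$
has no conjugate-dual irreducible constituent.

We check that $\phi$ and $\phi'$ give the same class $\alpha_{s'}$. Write $\mathrm{Ind}\,\xi_O=\bigoplus_{a\in\mathrm{Gal}(N/E)}a\xi_O$. Define the induced form using a fixed lift of $\gamma_O$ to $W_F$. It pairs $a\xi_O$ with $a^{-1}\xi_O$.

The operator acting by $\chi'(a)$ on $a\xi_O$ is then an isometry that twists by $\chi'$. Its cocycle and determinant depend only on $\chi'$, the lift of $\gamma_O$, and $b_O$. Rescale these blocks to have a common cocycle; the same scalars work for $\phi$ and $\phi'$. By (2), the resulting classes $\alpha_{s'}$ agree.

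Take the fields, the places $u_1,u_2,u_3$, and a globalization of this class from Lemma 9. Let $\dot N$ be cut out by $\dot X$. By Lemma 8 there is a cuspidal $\dot\xi_O$ over $\dot N$, conjugate-self-dual for $\gamma_O$, with localizations $\xi_O,\xi_O,\xi_O'$ at these three places. Put
$$\dot\phi=\boxplus_O\mathrm{AI}_{\dot N/\dot E}(\dot\xi_O).$$
It is conjugate-self-dual and $\dot X$-invariant. Its localization at $u_1$ is the discrete parameter $\phi$. Hence its cuspidal summands are distinct, conjugate-self-dual, and of the correct sign.

Take the characters $\rho,\rho,1$ at $u_1,u_2,u_3$. Their product is trivial on $S_{\dot\phi}$. Indeed, $\rho$ is constant on each orbit, and a cuspidal summand has the same number of local constituents at $u_1$ as at $u_2$.

Lemma 7, with $T'=\{u_1,u_3\}$ and $s_v=1$, gives $\delta_{u_1}\delta_{u_2}\delta_{u_3}=1$. The second factor is $1$ by §5, and the third by Lemma 4. This completes the proof of Theorem 3. ∎

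## 7. Proof of Theorems 1 and 2

A simply connected group $G_{\rm sc}$ of type A over $F$ is a product of Weil restrictions of groups $SL_m(D)$ and $SU(V)$. Let $G^\flat$ be the corresponding product of Weil restrictions of $GL_m(D)$ and $GU(V)$. Its centre $Z^\flat$ is an induced torus, so $G^\flat(F)\to G_{\rm ad}(F)$ is surjective.

We use two standard facts. Irreducible representations pull back to $G_{\rm sc}(F)$ as semisimple representations of finite length [Si]. Every irreducible representation of $G_{\rm sc}(F)$ occurs in an irreducible representation of $G^\flat(F)$, unique up to twist [HS, Chapter 2].

### 7.1 Matching the self-twists

**Proposition 10.** *There is a bijection between the twist classes in $\mathrm{Irr}\,G^\flat(F)$ and the conjugacy classes of pairs $(\bar\phi,\rho^\flat)$, where $\rho^\flat$ is a character of the abelian group $\ker(\alpha|\mathcal S_{\bar\phi})$ extending $\zeta$. For corresponding classes there are a representative $\pi^\flat$ and a lift $\phi^\flat$ of $\bar\phi$ such that:*

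1. *$\pi^\flat$ and $\phi^\flat$ have the same unitary central character $\omega^\flat$;*
2. *$\alpha$ maps the stabilizer of $\rho^\flat$ in $\mathcal S_{\bar\phi}$ onto the group $X(\pi^\flat)$ of self-twists;*
3. *$[I_{\alpha_s},I_{\alpha_{s'}}]=\rho^\flat([s,s'])$ for $s,s'$ in this stabilizer.*

*Proof.* The choice of $\zeta$ does not matter. Indeed, the homomorphism sending $s$ to its cocycle has abelian target and is injective on $Z(\hat G_{\rm sc})/Z(\hat G_{\rm sc})^{W_F}$. So the ratio of two choices of $\zeta$ extends to a character of $\mathcal S_{\bar\phi}$. Twisting by it preserves (2) and (3) of the proposition.

The statement passes to products, and to Weil restrictions by Shapiro's lemma. For $GL_m(D)$ it is the known correspondence together with (H). It remains to treat $GU(V)$.

Choose $k\in\mathbb Z$ with $\zeta(z)=z^k$ on $\mu_n$ and with $(-1)^k$ the sign of $V$. Send a character $\rho$ of $\pi_0(C_\phi)$ with $\rho(-1)=(-1)^k$ to the character $zt\mapsto z^k\rho(t)$ of $\mathbb C^\times C_\phi\cap SL_n(\mathbb C)$. This identifies the enhancements of §2 with those of §1.

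For $n$ odd, $\ker\alpha=\mathcal S_\phi$. For $n$ even, (2) shows that $\ker\alpha$ is the kernel of $d$ in $\mathcal S_\phi$. Let $\rho^\flat$ be the restriction of $\rho$.

Twist classes for $\tilde U$ correspond to classes in $\mathrm{Irr}\,U$ under twisting and $\tilde U$-conjugation. Every $\bar\phi$ lifts [La]. So (L1) and (L2) give the required bijection.

Choose a lift $\phi^\flat$ of $\phi$ with unitary central character, and choose $\pi^\flat$ containing $\pi=\pi(\phi,\rho)$. Their central characters agree on $Z\cap U$. Twisting $\pi^\flat$ by a character of $\tilde U/U$ gives the first assertion.

If $n$ is odd, then $\tilde U=ZU$, and the other two assertions follow from (L1) and Theorem 3. Let $n$ be even.

Suppose $d=1$. Then $\pi^\flat|_U=\pi$, and each $\chi'\in X(\pi)$ has a unique extension fixing $\pi^\flat$, namely $h\mapsto[I_{\chi'},\pi^\flat(h)]$. Theorem 3 with $\chi=1$ says that this extension is $\alpha_{s'}$. Theorem 3 with $g=1$ gives the commutators.

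Suppose $d\ne1$. Then $\pi^\flat|_U=\pi(\phi,\rho)\oplus\pi(\phi,\rho d)$, and $\omega\circ\lambda$ belongs to both groups in the second assertion. Both groups consist of the characters of $\tilde U/Z$ whose restrictions permute these two constituents. So they are equal.

For the commutators, we may assume that $\chi_{s'}$ fixes $\pi$. This is because an alternating pairing is determined by its values with one argument in a subgroup of index at most two. Choose $g$ so that $(\chi_s,g)$ fixes $\pi$. The operators $A=I_{\alpha_s}\pi^\flat(g)$ and $I_{\alpha_{s'}}$ preserve $\pi$, and
$$[A,I_{\alpha_{s'}}]=\alpha_{s'}(g)^{-1}[I_{\alpha_s},I_{\alpha_{s'}}].$$
Now apply Theorem 3. ∎

**Proof of Theorem 2.** The algebra $\mathrm{End}_{SU(V)(F)}(\pi)$ has basis $\{I_\chi:\chi\in X(\pi)\}$. By Theorem 3 it is a twisted group algebra with the stated commutator pairing. It is therefore a product of $|R|$ matrix algebras of size $|X(\pi)/R|^{1/2}$.

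The pairing factors through $X(\pi)/X(\pi)^2$. This group is cyclic if $n$ or $p$ is odd, so the pairing is then trivial.

For $GU(V)$ use Proposition 10, whose pairing also takes values in $\{\pm1\}$. If $n$ is odd, $X(\pi^\flat)$ has odd order. If $p$ is odd, its $2$-rank is at most two. ∎

### 7.2 Construction of the bijections

Fix a triple $(\pi^\flat,\phi^\flat,\rho^\flat)$ for each class in Proposition 10. Let $\varepsilon\in\mathbb C[\ker\alpha]$ be the idempotent of $\rho^\flat$. The algebras
$$B=\mathrm{End}_{G_{\rm sc}(F)}(\pi^\flat)=\bigoplus_{\chi\in X(\pi^\flat)}\mathbb CI_\chi\qquad\text{and}\qquad\varepsilon\,\mathbb C[\mathcal S_{\bar\phi}]\,\varepsilon$$
are twisted group algebras of $X(\pi^\flat)$ with the same commutator pairing. Hence they are isomorphic as graded algebras. Fix such an isomorphism $\beta$.

Given $G$, put $G^+=G\times_{G_{\rm ad}}G^\flat$. This group is connected reductive, with derived group $G_{\rm sc}$. The map $G^+(F)\to G(F)$ is surjective with kernel $Z^\flat(F)$. Define
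$$\Theta_G=\{\vartheta\in\mathfrak X(G^+):\vartheta|_{Z^\flat(F)}=(\omega^\flat)^{-1}\}.$$
A *graded module* is a finite-dimensional $B$-module $M=\bigoplus_{\vartheta\in\Theta_G}M_\vartheta$ with $I_\chi M_\vartheta=M_{\vartheta\chi}$. We describe both sides of the correspondence by simple graded modules.

**Representations.** Let $\sigma\in\mathrm{Irr}\,G(F)$. The constituents of its pullback to $G_{\rm sc}(F)$ are conjugate under $G_{\rm ad}(F)$. So they all occur in exactly one of the chosen $\pi^\flat$. Put
$$M(\sigma)=\mathrm{Hom}_{G_{\rm sc}(F)}(\sigma,\pi^\flat),$$
$$M(\sigma)_\vartheta=\{f:f\sigma(x)=\vartheta(x,y)\pi^\flat(y)f\ \text{ for all }(x,y)\in G^+(F)\}.$$
The abelian group $G^+(F)/G_{\rm sc}(F)$ acts on $M(\sigma)$. The image of the centre has finite index and acts by scalars. So the action is diagonalizable, and $M(\sigma)$ is a graded module.

Conversely, a graded module $M$ gives a representation of $G(F)$ on $\mathrm{Hom}_B(M,\pi^\flat)$, by
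$$(x\cdot u)(f)=\vartheta(x,y)\pi^\flat(y)u(f)\qquad(f\in M_\vartheta).$$
This does not depend on the lift $(x,y)$ of $x$. Since $\pi^\flat|_{G_{\rm sc}(F)}$ is semisimple of finite length with commutant $B$, the two constructions are inverse. Thus the irreducible $\sigma$ attached to $\pi^\flat$ correspond to the simple graded modules.

**Parameters.** Let $\phi$ be a parameter of $G$ lifting $\bar\phi$. The images of $\phi$ and $\phi^\flat$ in ${}^LG^+$ differ by a central cocycle. Let $\vartheta(\phi)$ be its class, so that $\phi=\vartheta(\phi)\phi^\flat$ in ${}^LG^+$.

The map $\phi\mapsto\vartheta(\phi)$ is a bijection from the lifts, modulo $Z(\hat G)$-conjugacy, to $\Theta_G$. Its image is $\Theta_G$ by the exact sequence $1\to\hat G\to\hat G^+\to\hat Z^\flat\to1$, since $Z(\hat G^+)$ surjects onto $\hat Z^\flat$. It is injective because $\mathfrak X(G)\to\mathfrak X(G^+)$ is.

Conjugation by $s\in\mathcal S_{\bar\phi}$ multiplies $\vartheta(\phi)$ by $\alpha_s$, and the stabilizer of $\vartheta(\phi)$ is $\mathcal S_\phi$. Hence enhanced parameters over $\bar\phi$ correspond to simple $\Theta_G$-graded representations of $\mathcal S_{\bar\phi}$, through
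$$(\phi,\rho)\mapsto\mathrm{Ind}_{\mathcal S_\phi}^{\mathcal S_{\bar\phi}}\rho,\qquad\text{with }\rho\text{ in degree }\vartheta(\phi).$$
The normal subgroup $\ker\alpha$ preserves degrees, and acts through a single orbit of characters. By Clifford theory, multiplication by $\varepsilon$ is a bijection from the simple objects containing $\rho^\flat$ to the simple graded modules.

We therefore obtain a bijection $\Phi_e(G)\to\mathrm{Irr}\,G(F)$ by requiring
$$M(\pi(\phi,\rho))\cong\varepsilon\cdot\mathrm{Ind}_{\mathcal S_\phi}^{\mathcal S_{\bar\phi}}\rho.\tag{7}$$

### 7.3 Verification of Theorem 1

*Functoriality.* Suppose first that $\eta:G'\to G$ induces the identity of $G_{\rm ad}$. It gives a map $\Theta_G\to\Theta_{G'}$ sending $\vartheta(\phi)$ to $\vartheta(\phi')$. The module $M(\eta^*\sigma)$ is $M(\sigma)$ with its grading pushed forward along this map. By induction in stages, pushing forward the right side of (7) gives
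$$\varepsilon\cdot\mathrm{Ind}_{\mathcal S_{\phi'}}^{\mathcal S_{\bar\phi}}\big(\mathrm{Ind}_{\mathcal S_\phi}^{\mathcal S_{\phi'}}\rho\big),$$
with the inner representation in degree $\vartheta(\phi')$. Frobenius reciprocity gives (1) for $g=1$.

Next let $g\in G_{\rm ad}(F)$, with lift $h\in G^\flat(F)$. The map $f\mapsto\pi^\flat(h)^{-1}f$ is a degree-preserving linear isomorphism $M(\sigma)\to M(\sigma\circ\mathrm{Ad}\,g)$. Under it, the action of $I_\chi$ is multiplied by $\chi(g)^{-1}$. Replacing $\rho$ by $\rho\otimes\alpha(g)^{-1}$ has the same effect on the right side of (7). Therefore
$$\mathrm{Ad}(g)^*\pi(\phi,\rho)=\pi(\phi,\rho\otimes\alpha(g)^{-1}).$$
Every $\eta$ in the theorem is a composite of these two kinds of homomorphism. This proves the first assertion.

*Twists, discreteness and temperedness.* Twisting by $\mathfrak X(G)$ shifts the grading in the same way on both sides of (7). Discreteness and essential square-integrability are detected on $G_{\rm sc}$, so they are inherited from $GL_m(D)$ and $U(V)$. Since $\omega^\flat$ is unitary, $\phi$ is bounded exactly when $\bar\phi$ is bounded and $\vartheta(\phi)$ is unitary. The same condition characterizes temperedness of $\pi(\phi,\rho)$.

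*Agreement with the known cases.* For $G=G^\flat$, the module $M(\pi^\flat)=B$ is generated in degree $(x,y)\mapsto\omega^\flat(xy^{-1})$, which is $\vartheta(\phi^\flat)$. Hence $\pi(\phi^\flat,\rho^\flat)=\pi^\flat$. With twist equivariance, this recovers the known correspondence for $GL_m(D)$.

For $U(V)$, apply (1) to $U(V)\to GU(V)$. If $\pi^\flat|_U$ is irreducible, its new label is the known one. Otherwise its two constituents receive the two known labels, possibly interchanged. Rescaling $\beta$ by a character of $X(\pi^\flat)$ that is nontrivial on $\omega\circ\lambda$ interchanges them, so we can choose $\beta$ to make them agree. All other representations attached to $\pi^\flat$ are twists of these, and (L1) finishes the proof. ∎

## References

* [AC] J. Arthur, L. Clozel, *Simple algebras, base change, and the advanced theory of the trace formula*, Ann. of Math. Studies 120 (1989).
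* [AGIKMS] H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. Mínguez, S. W. Shin, *Local intertwining relations and co-tempered A-parameters of classical groups*, arXiv:2410.13504.
* [AO] N. Abe, K. Ohara, *Supercuspidal blocks and the local Langlands correspondence*, arXiv:2610.27924.
* [AP] J. Adler, D. Prasad, *Multiplicity upon restriction to the derived subgroup*, Pacific J. Math. 301 (2019).
* [Ba] A. I. Badulescu, *Global Jacquet–Langlands correspondence, multiplicity one and classification of automorphic representations*, Invent. Math. 172 (2008).
* [BM] A. Bourgeois, P. Mezo, *Functoriality for supercuspidal L-packets*, arXiv:2109.09552.
* [Bo] A. Borel, *Automorphic L-functions*, Proc. Sympos. Pure Math. 33.2 (1979).
* [BP] R. Beuzart-Plessis, *Endoscopie et conjecture locale raffinée de Gan–Gross–Prasad pour les groupes unitaires*, Compos. Math. 151 (2015).
* [Cl] L. Clozel, *On limit multiplicities of discrete series representations in spaces of automorphic forms*, Invent. Math. 83 (1986).
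* [GGP] W. T. Gan, B. Gross, D. Prasad, *Symplectic local root numbers, central critical L-values, and restriction problems in the representation theory of classical groups*, Astérisque 346 (2012).
* [GI] W. T. Gan, A. Ichino, *The Gross–Prasad conjecture and local theta correspondence*, Invent. Math. 206 (2016).
* [GK] S. Gelbart, A. Knapp, *L-indistinguishability and R groups for the special linear group*, Adv. Math. 43 (1982).
* [HD] C. Halleck-Dubé, *The weighted fundamental lemma for non-split groups*, arXiv:2611.26750.
* [He] G. Henniart, *Induction automorphe globale pour les corps de nombres*, Bull. Soc. Math. France 140 (2012).
* [HS] K. Hiraga, H. Saito, *On L-packets for inner forms of $SL_n$*, Mem. Amer. Math. Soc. 215 (2012).
* [Ka] T. Kaletha, *Genericity and contragredience in the local Langlands correspondence*, Algebra Number Theory 7 (2013).
* [KMSW] T. Kaletha, A. Mínguez, S. W. Shin, P.-J. White, *Endoscopic classification of representations: inner forms of unitary groups*, arXiv:1409.3731.
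* [KT] T. Kaletha, O. Taïbi, *Global rigid inner forms vs isocrystals*, arXiv:1812.11373.
* [La] J.-P. Labesse, *Cohomologie, L-groupes et fonctorialité*, Compos. Math. 55 (1985).
* [LL] J.-P. Labesse, R. Langlands, *L-indistinguishability for SL(2)*, Canad. J. Math. 31 (1979).
* [Mok] C. P. Mok, *Endoscopic classification of representations of quasi-split unitary groups*, Mem. Amer. Math. Soc. 235 (2015).
* [Si] A. Silberger, *Isogeny restrictions of irreducible admissible representations are finite direct sums of irreducible admissible representations*, Proc. Amer. Math. Soc. 73 (1979).
* [So1] M. Solleveld, *Langlands parameters, functoriality and Hecke algebras*, Pacific J. Math. 304 (2020).
* [So2] M. Solleveld, *On unipotent representations of ramified p-adic groups*, Represent. Theory 27 (2023).
* [So3] M. Solleveld, *On principal series representations of quasi-split reductive p-adic groups*, arXiv:2304.06418.
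* [Wa] J.-L. Waldspurger, *La formule de Plancherel pour les groupes p-adiques*, J. Inst. Math. Jussieu 2 (2003).
* [Xu] B. Xu, *On a lifting problem of L-packets*, Compos. Math. 152 (2016); *L-packets of quasisplit GSp(2n) and GO(2n)*, Math. Ann. 370 (2018).
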